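\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title{Dynamic Sketching for Matchings via Alternating Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assadi, Khanna, Li and Tannen showed that a graph with $k$ terminals has a
randomized sketch of $O(k^2)$ words that determines the maximum matching size
after any insertion of edges between terminals. Their proof combines the
Tutte--Lov\'asz rank theorem with a four-step reduction of the Tutte matrix.

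We give a short, self-contained proof that uses no linear algebra. The sketch
holds one weighted count of matchings for each pair of terminals, computed in
characteristic two. Switching two matchings along an alternating path shows
that these counts determine all the others that a query can need.
\end{abstract}

\section{Introduction}

A large graph may be subject to change in only a few places. If these places
are known in advance, one would like to discard the graph and keep a summary
whose size depends essentially on their number alone. Assadi, Khanna, Li and
Tannen~\cite{AKLT} formalized this task as \emph{dynamic sketching}. Their main
theorem gives a summary of quadratic size for the exact maximum matching size,
and they derive from it sketches for terminal cuts and for edge connectivity.

In this paper, we prove that theorem directly from the most basic operation on
matchings, switching along an alternating path. We first recall the model and
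the related work, and then outline the argument.

\subsection{The Dynamic Sketching Model}

The input is an undirected graph $G(V,E)$ on $n$ vertices with a set
$T\subseteq V$ of $k$ \emph{terminals}. A \emph{query} is a set $Q$ of edges
with both ends in $T$, and $G^Q$ is $G$ with these edges added.

\begin{definition}[\cite{AKLT}]\label{def:model}
A \emph{$k$-dynamic sketching scheme} for maximum matching consists of two
possibly randomized algorithms. The \textbf{compression algorithm} turns
$(G,T)$ into a sketch. The \textbf{extraction algorithm} receives only the
sketch and a query $Q$, and must report the maximum matching size of $G^Q$.
\end{definition}

Sketch size is counted in words of $\Theta(\log n)$ bits, unless bits are
specified. The model places no limit on running time.

\subsection{Connection to Existing Work}

\head{The Tutte matrix.}
The proof in~\cite{AKLT} starts from the theorem that a random evaluation of
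the Tutte matrix has, with high probability, rank twice the matching
number~\cite{Tutte,Lovasz,RV}. It diagonalizes the non-terminal block, clears
the adjacent blocks, selects independent rows and columns from the remainder,
and stores four $k\times k$ matrices. We know of no other proof of the theorem.
Wahlstr\"om~\cite{Wahlstrom} had earlier compressed a variant of the Tutte
matrix by elimination, for a cycle problem. The matrix also underlies dynamic
matching algorithms~\cite{Sankowski,BKZ} and algorithms for linear
delta-matroids~\cite{KW}. We keep from this line of work the idea of random
edge weights, which is due to Lov\'asz~\cite{Lovasz}.

\head{Pfaffians and matchgates.}
The identity we use (Lemma~\ref{lem:switch}) is classical. It is the
characteristic-two case of a Pfaffian identity of Dress and Wenzel~\cite{DW},
and proofs of such identities by path switching appear in Knuth~\cite{Knuth}
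and Fulmek~\cite{Fulmek}. For planar graphs with the terminals on the outer
face, it corresponds to the \emph{matchgate identities}~\cite{Valiant,CG}. The
observation that these identities determine all values from those within
distance two of a non-zero value also comes from matchgate theory;
see~\cite{CG}. In characteristic two there are no signs to control, and
planarity is not needed. Our contribution is to show that this observation,
with one use of augmenting paths, yields the sketching theorem.

\head{Mimicking networks.}
Eppstein and Vazirani~\cite{EV} record which sets of terminals can be matched
together with all the non-terminals, and represent this family by a graph. He,
Lu, Zhang and Zhang~\cite{HLZZ} show that $O(k^3 8^k)$ vertices suffice. We
encode a family of the same kind by field elements.

\subsection{Our Results}

\head{Maximum matching.}
We reprove the upper bound of~\cite{AKLT} in full. Give the edges random
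weights in a field of characteristic two, and let $h(W)$ be the total weight of
the perfect matchings of $G[W]$. With high probability, $h(W)\neq0$ exactly
when such a matching exists. The proof then has two steps.
\begin{enumerate}
\item There is one set $U$ of non-terminals such that, for every query, some
maximum matching covers exactly these non-terminals. So it is enough to know
the $2^k$ values $h(U\cup S)$ with $S\subseteq T$.
\item Path switching gives a recurrence that computes all of these values from
$\binom k2+1$ of them. These form the sketch.
\end{enumerate}
Neither Tutte's theorem nor its rank version is used, and there is no matrix to
reduce. The sketch has $\binom k2+1$ field elements in place of $4k^2$. The
applications in~\cite{AKLT} use the theorem as a black box and are unaffected.

\head{Organization.}
Section~\ref{sec:matching} contains the whole proof, followed for completeness
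by the lower bound. Section~\ref{sec:time}, which is not needed for the
theorem, shows that the same recurrence makes the scheme run in polynomial
time. Section~\ref{sec:conclusion} concludes.

\head{Notation.}
We write $\nu(G)$ for the maximum matching size of $G$, $V(M)$ for the set of
vertices covered by a matching $M$, and $\sd$ for symmetric difference. A set
$W\subseteq V$ is \emph{matchable} if $W=V(M)$ for some matching $M$ of $G$.
For $S\subseteq T$, $Q-S$ is the graph formed by the edges of $Q$ that avoid
$S$. In size bounds, $\log(1/\delta)$ is understood to be at least $1$.

\section{The Maximum Matching Problem}\label{sec:matching}

We prove the following two theorems of~\cite{AKLT}. The first is the main one.

\begin{theorem}\label{thm:upper}
Let $0<\delta<1$. Maximum matching has a randomized $k$-dynamic sketching
scheme with sketches of $O(k^2\log(1/\delta))$ words whose error probability on
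each query is at most $\delta$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Every $k$-dynamic sketching scheme for maximum matching whose error probability
on each query is at most $1/3$ needs sketches of $\Omega(k^2)$ bits.
\end{theorem}

\head{Counting matchings in characteristic two.}
Let $q$ be the least power of two with $q\ge n/\delta$, and let $\F$ be the
field with $q$ elements. Give the edges of $G$ independent uniform weights
$x_e\in\F$.

\begin{definition}
For a matching $M$ of $G$ and a set $W\subseteq V$, let
\[
x(M)=\prod_{e\in M}x_e
\qquad\text{and}\qquad
h(W)=\sum_{M:\,V(M)=W}x(M).
\]
In particular, $h(\emptyset)=1$, and $h(W)=0$ if $W$ is not matchable.
\end{definition}

We need two properties of $h$. The first is a case of the Schwartz--Zippel
lemma~\cite{Schwartz,Zippel}.

\begin{lemma}\label{lem:nonzero}
If $W$ is matchable, then $\Pr(h(W)=0)\le |W|/(2q)$.
\end{lemma}
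\begin{proof}
We use induction, starting from $h(\emptyset)=1$. Let $e$ be an edge of a
perfect matching of $G[W]$, and let $W'$ be the matchable set obtained by
removing its ends from $W$. Then $h(W)=x_e\,h(W')+r$, where neither $h(W')$ nor
$r$ depends on $x_e$. If $h(W')\ne0$, only one value of $x_e$ makes this zero.
Hence $\Pr(h(W)=0)\le\Pr(h(W')=0)+1/q$.
\end{proof}

\begin{lemma}\label{lem:switch}
For every choice of weights, all $A,B\subseteq V$ and every $u\in A\sd B$,
\[
h(A)\,h(B)=\sum_{v\in(A\sd B)\setminus\set{u}}
h(A\sd\set{u,v})\;h(B\sd\set{u,v}).
\]
\end{lemma}
\begin{proof}
Put $D=A\sd B$, $A'=A\sd\set u$ and $B'=B\sd\set u$. As $1+1=0$ in $\F$, the
claim is that
\[
\sum_{v\in D}h(A'\sd\set v)\,h(B'\sd\set v)=0 .
\]
The left side is the sum of $x(M)x(N)$ over all triples $(v,M,N)$ in which
$v\in D$ and $M,N$ are matchings with $V(M)=A'\sd\set v$ and
$V(N)=B'\sd\set v$.

For such a triple, $M\sd N$ is a disjoint union of alternating paths and
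cycles, and the ends of the paths are the vertices of $V(M)\sd V(N)=D$. Let $P$
be the path with one end at $v$, and let $w\ne v$ be its other end. Switching
along $P$ changes each covered set by $\set{v,w}$, so $(w,M\sd P,N\sd P)$ is
another triple. It contributes the same product, since edges have only moved
between the two matchings. It also has the same symmetric difference, so
switching again returns $(v,M,N)$. The terms therefore cancel in pairs.
\end{proof}

\subsection{An $O(k^2)$ size upper bound}\label{sec:upper}

\head{Notation.}
Independently of the weights, fix a matching $M_0$ of $G$ that covers as many
non-terminals as possible. Let $U=V(M_0)\setminus T$ and $S_0=V(M_0)\cap T$.
For $S\subseteq T$, write $f(S)=h(U\cup S)$.

\begin{lemma}\label{lem:reduce}
For every query $Q$, some maximum matching $M^*$ of $G^Q$ has
$V(M^*)\setminus T=U$, and
\begin{equation}\label{eq:value}
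\nu(G^Q)=\max\Big\{\tfrac12\big(|U|+|S|\big)+\nu(Q-S)\;:\;
S\subseteq T,\ U\cup S\text{ is matchable in }G\Big\}.
\end{equation}
\end{lemma}
\begin{proof}
A matching that is not maximum has an augmenting path~\cite{Berge}, and
augmenting leaves every covered vertex covered. So we can augment $M_0$ to a
maximum matching $M^*$ of $G^Q$ that covers $U$. Query edges touch only
terminals, so the matching $M^*\cap E$ of $G$ covers $U$ too. By the choice of
$M_0$, it covers no other non-terminal. Thus $V(M^*\cap E)=U\cup S$ for some
$S\subseteq T$, and the rest of $M^*$ is a matching of $Q-S$. This proves the
first claim and ``$\le$'' in~\eqref{eq:value}. Conversely, a perfect matching
of $G[U\cup S]$ and a matching of $Q-S$ together form a matching of $G^Q$.
\end{proof}

\head{Compression algorithm:}
Store $|U|$, $S_0$, the value $f(S_0)$, and the value $f(S_0\sd\set{u,v})$ for
each pair of distinct terminals $u,v$.

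\head{Extraction algorithm:}
If $f(S_0)=0$, return $0$. Otherwise, go through the sets $S\subseteq T$ other
than $S_0$ in increasing order of $|S\sd S_0|$. For each, pick any
$u\in S\sd S_0$ and compute
\begin{equation}\label{eq:rec}
f(S)=\frac1{f(S_0)}\sum_{v\in(S\sd S_0)\setminus\set u}
f(S\sd\set{u,v})\;f(S_0\sd\set{u,v}).
\end{equation}
Return the maximum of $\frac12(|U|+|S|)+\nu(Q-S)$ over the sets $S$ with
$f(S)\ne0$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The sketch has $\binom k2+1$ field elements of $\lceil\log_2(n/\delta)\rceil$
bits each. Another $k+O(\log(n/\delta))$ bits describe $S_0$, $|U|$ and the
field. This is $O(k^2\log(1/\delta))$ words in all.

Equation~\eqref{eq:rec} is Lemma~\ref{lem:switch} with $A=U\cup S$ and
$B=U\cup S_0$. In each summand the second factor is stored, and the first is
already known because $S\sd\set{u,v}$ is closer to $S_0$ than $S$ is. So if
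$f(S_0)\neq0$, the algorithm recovers $f$ exactly.

Fix a query $Q$ and a set $S^*$ attaining the maximum in~\eqref{eq:value}.
Since $f(S)\ne0$ implies that $U\cup S$ is matchable, the output never exceeds
$\nu(G^Q)$. It equals $\nu(G^Q)$ if $f(S_0)$ and $f(S^*)$ are both non-zero.
The sets $U\cup S_0$ and $U\cup S^*$ are matchable and do not depend on the
weights. By Lemma~\ref{lem:nonzero}, the error probability is therefore at most
$2\cdot n/(2q)\le\delta$.
\end{proof}

\subsection{An $\Omega(k^2)$ size lower bound}

The argument is that of~\cite{AKLT}, with their two layers of non-terminals
merged into one.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $k\ge4$. Let $m=k-2$, and let $H$ be a uniformly random graph on
$v_1,\dots,v_m$. Form $G$ by attaching a pendant terminal $t_i$ to each $v_i$
and adding two isolated terminals $a,b$. For $i<j$, consider
$Q=\set{at_i,bt_j}$. A perfect matching of $G^Q$ must contain both query edges
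and every edge $t_lv_l$ with $l\ne i,j$. So one exists if and only if $v_iv_j$
is an edge of $H$.

Each of the $\binom m2$ independent bits describing $H$ can thus be guessed
from the sketch with error at most $1/3$. By Fano's inequality, each has
entropy less than $0.92$ given the sketch. By subadditivity, the sketch carries
at least $0.08\binom m2$ bits of information about $H$.
\end{proof}

\section{A Polynomial-Time Implementation}\label{sec:time}

Taken literally, the algorithms above enumerate matchings and subsets of $T$.
The model allows this, but the scheme of~\cite{AKLT} runs in polynomial time,
and ours can be made to do so as well. The updates below play the role of the
inverse-matrix updates in~\cite{RV,Sankowski}.

\begin{proposition}
With $q$ the least power of two that is at least $n^2/\delta$, the scheme has
an implementation in time polynomial in $n$ and $\log(1/\delta)$ that meets the
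bounds of Theorem~\ref{thm:upper}. Extraction takes $O(k^4)$ field operations.
\end{proposition}
\begin{proof}
The larger field changes the size by a constant factor, and it can be
constructed in polynomial time~\cite{Shoup}. Below, $h$ refers to the current
graph as edges are inserted. Parallel edges may arise;
Lemmas~\ref{lem:nonzero} and~\ref{lem:switch} hold for them with the same
proofs.

For $B,X\subseteq V$ with $h(B)\ne0$, the \emph{table of $B$ over $X$} lists
$h(B)$ and $h(B\sd\set{u,v})$ for all distinct $u,v\in X$. By
Lemma~\ref{lem:switch}, it gives $h(B\sd D)$ in $O(1)$ field operations for any
$D\subseteq X$ of size four. So for distinct $s,t\in X$, each of the following
updates of the table takes $O(|X|^2)$ operations.
\begin{itemize}
\item \emph{Move.} If $h(B\sd\set{s,t})\neq0$, replace $B$ by $B\sd\set{s,t}$.
\item \emph{Insert.} Add an edge $st$ with a fresh uniform weight $y$. This
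adds $y\,h(W\setminus\set{s,t})$ to $h(W)$ if $s,t\in W$, and leaves $h(W)$
unchanged otherwise. Abort if $h(B)$ becomes zero, which happens for at most
one value of $y$.
\end{itemize}

To compress, find $M_0$ as a maximum-weight matching~\cite{Edmonds}, where an
edge counts its non-terminal ends. Draw the weights $x_e$ for $e\in M_0$, and
abort if one is zero. In the graph with edge set $M_0$, every value of $h$ is
zero or a single product, so the table of $B=V(M_0)$ over $V$ is immediate.
Insert the other edges of $G$ and keep only the table over $T$. With $|U|$ and
$S_0$, this is the sketch of Section~\ref{sec:upper}.

To extract, insert the edges of $Q$. Then, while there are distinct
$s,t\in T\setminus B$ with $h(B\cup\set{s,t})\ne0$, move to $B\cup\set{s,t}$.
Return $|B|/2$. This takes at most $|Q|+k/2$ updates, and $B\setminus T=U$
throughout.

We claim that the final $B$ is a largest set $A$ with $A\setminus T=U$ and
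$h(A)\ne0$. If not, choose such an $A$ with $|A|>|B|$ and with $|A\sd B|$ as
small as possible, and take $u\in A\setminus B$. By Lemma~\ref{lem:switch},
there is $v\in(A\sd B)\setminus\set u$ for which $h(A\sd\set{u,v})$ and
$h(B\sd\set{u,v})$ are both non-zero. If $v\notin B$, another move was
available. If $v\in B$, then $A\sd\set{u,v}$ has the same size as $A$ and is
closer to $B$. Both cases are contradictions.

Since $B$ is matchable in $G^Q$, the output is correct whenever there is no
abort and $h(V(M^*))\neq0$, with $M^*$ as in Lemma~\ref{lem:reduce}. The error
probability is at most $(|E|+|Q|+n/2)/q\le n^2/q\le\delta$.
\end{proof}

\section{Conclusions}\label{sec:conclusion}

The quadratic sketch for maximum matching follows from two facts about
alternating paths. Augmenting along them fixes the non-terminals that matter,
and switching along them reduces $2^k$ counts to one per pair of terminals. For
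constant $\delta$, the upper and lower bounds still differ by a factor of
$O(\log n)$, which in our proof comes only from the size of the field. It would
be interesting to know whether $O(k^2+\log n)$ bits suffice.

\end{document}
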